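\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Unitary duals of cyclotomic Cherednik algebras]{The unitary duals of cyclotomic rational Cherednik algebras and their spherical subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible unitary weight modules for the rational Cherednik algebra of $G(r,1,n)$, for its partially spherical subalgebra, and for its spherical subalgebra. The modules need not belong to category $\OO$, and we treat a family of real forms of which the usual one is a single member. The answer is given by periodic sequences of skew diagrams, and every module has a basis indexed by tableaux. For the symmetric group we deduce that the unitary lowest weight modules of the spherical subalgebra all come from the full algebra at one of the two parameters $c$ and $-1-c$.
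\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $H_c$ be the rational Cherednik algebra of $W=G(r,1,n)$. Griffeth \cite{Gri2} decided which irreducible objects of category $\OO_c$ have a positive definite contravariant form, extending the result of \cite{EtSt} and its appendix for $S_n$. This paper has two aims. The first is to remove from his theorem the restrictions to category $\OO_c$ and to one real form. The second is to solve the same problem when positivity is required only on the $W$-invariants, that is, for the spherical subalgebra.

There are three steps. Theorem \ref{diag thm} lists all irreducible modules on which the Dunkl--Opdam subalgebra is diagonalizable, and Theorem \ref{unitary thm} selects the unitary ones. Both are proved with intertwining operators. Theorem \ref{sph thm} treats the spherical subalgebra. This needs a different method, because the intertwiners do not act on invariants, and a unitary spherical module need not come from a unitary module for the full algebra. The main point is that the weights of such a module split into a frozen part and a moving part, and that the moving part comes from a diagonalizable module of possibly smaller rank and different parameters.

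The case $n=1$, $r=2$ shows what to expect. The spherical subalgebra is then a central quotient of $U(\mathfrak{sl}_2)$. The setting of \cite{Gri2} sees its unitary lowest weight modules. Our setting also contains the highest weight modules, the principal and complementary series of the universal cover of $\mathrm{SL}_2(\RR)$, and the representations of $\mathrm{SU}(2)$.

\subsection{}
We now fix notation. Let $m \geq 1$ be an integer, let $\kappa \in \CC^\times$, and let $p_j$ for $j \in \ZZ$ be non-zero polynomials with $p_{j+m}(\xi+\kappa)=p_j(\xi)$. Section \ref{background} attaches to these data an algebra $\HH$ containing $\CC S_n$ and a commutative subalgebra $\ttt$. If $\kappa$ and the $p_j$ are real, then $\HH$ has a conjugate linear anti-involution $*$. Two cases matter most.

First, let $c=(c_0,d_0,\dots,d_{r-1})$ be a parameter as in \cite{Gri2}, with $c_0 \neq 0$, and choose signs $\epsilon_j=\pm 1$. The indices of $d_j$ and $\epsilon_j$ are read modulo $r$. For
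\begin{equation} \label{cherednik data}
m=r, \qquad \kappa=1/c_0, \qquad p_j(\xi)=\epsilon_j(j+d_{-j}-rc_0 \xi)
\end{equation}
we have $\HH=H_c$, and $\ttt$ is the Dunkl--Opdam subalgebra. The signs affect only the real form, and the contravariant form belongs to the choice $\epsilon_j=1$ for all $j$.

Second, let $m=1$ and let $p=p_0$ have degree $r \geq 1$. Then $\HH$ is the partially spherical subalgebra of some $H_c$. If $e$ is the symmetrizer of $S_n$, then $A_n(p)=e\HH e$ is the spherical subalgebra. It contains the commutative algebra $\Gamma=\ttt^{S_n}e$. Any real $p$ gives a real form, even if its roots are not real.

A \emph{weight module} is one on which $\ttt$, or $\Gamma$ in the spherical case, acts locally finitely. It is \emph{unitary} if it has a positive definite Hermitian form with $\la hv,v' \ra=\la v,h^*v' \ra$.

\subsection{}
Order $\ZZ^2$ so that $x \leq y$ when $x$ is weakly north-west of $y$. A \emph{skew diagram} is a poset of \emph{boxes}, possibly infinite, with a complex valued function $a$ called the \emph{content}, subject to two requirements. Each connected component is an order-convex subset of $\ZZ^2$, on which $a$ is the column number minus the row number plus a constant. Contents of boxes in different components never differ by $0$ or $\pm 1$.

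A \emph{periodic set} of rank $n$ is a set $X$ of boxes with a content function $a$ and a permutation $\tau$ having $n$ orbits, such that $a(\tau x)=a(x)+\kappa$. A \emph{skew sequence} is a periodic set together with subsets $D_j \subseteq X$ for $j \in \ZZ$, each ordered so as to be a skew diagram with content $a$, such that the following hold with $C_j=D_{j-1} \cap D_j$.
\begin{enumerate}
\item[(S1)] The map $\tau$ takes $D_j$ isomorphically onto $D_{j+m}$. For each box $x$ the set $\{j \mid x \in D_j\}$ is a non-empty interval. No $D_j$ contains a pair $\tau^k x<x$ with $k>0$.
\item[(S2)] $C_j$ is an upper set of $D_{j-1}$ and a lower set of $D_j$, and the two orders agree on it.
\item[(S3)] The polynomial $p_j$ does not vanish at the content of any box of $C_j$. It vanishes at the contents of the maximal boxes of $D_{j-1} \setminus C_j$ and of the minimal boxes of $D_j \setminus C_j$.
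\item[(S4)] If a maximal box $x$ of $D_{j-1} \setminus C_j$ and a minimal box $z$ of $D_j \setminus C_j$ have the same content $\alpha$, then either $x<y<z$ for some $y \in C_j$, or $\alpha$ is a multiple root of $p_j$.
\end{enumerate}
So one passes from $D_{j-1}$ to $D_j$ by deleting boxes in the north-west and adding boxes in the south-east, with corners at roots of $p_j$. We give $X$ the order generated by those of the $D_j$.

A \emph{tableau} on $X$ is a weakly increasing map $Q:X \to \ZZ$ with $Q(\tau x)=Q(x)+m$ and $x \in D_{Q(x)}$. It is \emph{semistandard} if it increases strictly down the columns of each $D_j$.

\begin{theorem} \label{diag thm}
There is a bijection $X \mapsto M_X$ between isomorphism classes of skew sequences of rank $n$ and isomorphism classes of irreducible $\ttt$-diagonalizable $\HH$-modules. The weight spaces of $M_X$ have dimension one. They are indexed by the pairs $(P,Q)$, where $Q$ is a tableau and $P$ numbers the $\tau$-orbits by $1,\dots,n$ so that $P(x)<P(y)$ whenever $x<y$ and $Q(x)=Q(y)$.
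\end{theorem}

\begin{theorem} \label{unitary thm}
Suppose $\kappa$ and the $p_j$ are real. The irreducible unitary weight modules for $\HH$ are the $M_X$ for which all contents are real and, for every $j$,
\begin{enumerate}
\item[(a)] $p_j(a(x))>0$ for all $x \in C_j$, and
\item[(b)] if $x,y \in D_j$ and $0<|a(x)-a(y)|<1$, then $\tau^k x \leq y$ or $\tau^k y \leq x$ for some $k>0$.
\end{enumerate}
\end{theorem}

The two main theorems of \cite{Gri2} concern the case of \eqref{cherednik data} in which all signs are positive and each box is absent from $D_j$ for $j \ll 0$. The translation into $r$-partitions is given in \ref{real forms}.

For the spherical subalgebra, attach to a finite multiset $U$ of complex numbers the function
\begin{equation} \label{psi def}
\psi_U(\xi)=p(\xi) \prod_{u \in U} \frac{(\xi-u-1)(\xi-u+\kappa+1)}{(\xi-u)(\xi-u+\kappa)}.
\end{equation}
If $p'=\psi_{U_0}$ is a polynomial and $|U_0| \leq n$, then Lemma \ref{frozen hom} gives a surjection $A_n(p) \to A_{n-|U_0|}(p')$.

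\begin{theorem} \label{sph thm}
Let $p$ be real of positive degree and let $\kappa \in \RR \setminus \{0,-1\}$. The irreducible unitary weight modules for $A_n(p)$ are in bijection with the pairs $(U_0,X)$ such that
\begin{enumerate}
\item[(a)] $U_0$ is a multiset stable under complex conjugation, and $p'=\psi_{U_0}$ is a polynomial;
\item[(b)] $X$ is a skew sequence for $p'$ of rank $n-|U_0| \geq 0$ with real contents, it has a semistandard tableau, and no box has the same entry in all semistandard tableaux;
\item[(c)] whenever adding $1$ on the orbit of $x$ takes a semistandard tableau $Q$ with $Q(x)=j-1$ to another one, the sign of $p'(a(x)-j\kappa)$ is $(-1)^\nu$. Here $\nu$ counts the boxes $y$ outside the orbit of $x$ with
\[
Q(y)=j-1, \ \ 0<a(y)-a(x)<1 \qquad \text{or} \qquad Q(y)=j, \ \ 0<a(x)-a(y)<1.
\]
\end{enumerate}
The module attached to $(U_0,X)$ is the pull-back of $eM_X$. Its weight spaces have dimension one and are indexed by the semistandard tableaux on $X$.
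\end{theorem}

These conditions are finite in nature. Up to $\tau$ only finitely many pairs of contents are within $1$ of each other, the polynomials change sign finitely often, and the existence of a tableau with prescribed relative entries is a finite system of difference inequalities. The remaining parameters, $c_0=0$ and in the spherical case $c_0=-1$, are settled in \ref{degenerate}.

For $r=1$ the spherical subalgebras at $c=c_0$ and at $-1-c$ are isomorphic, and we obtain the following.

\begin{corollary} \label{type a}
Let $W=S_n$ and $c \in \RR$. The irreducible unitary lowest weight modules for $eH_ce$ are the non-zero modules $eL$, where $L$ is a unitary irreducible object of $\OO_c$ or of $\OO_{-1-c}$.
\end{corollary}

\subsection{}
Skew diagrams classify the diagonalizable modules for affine Hecke algebras of type A, by Cherednik and Ram \cite{Ram}; see \cite{Man} for the graded Hecke algebra of $G(r,1,n)$. For $m=1$ and $p=1$, Theorem \ref{diag thm} is the degenerate form of the classification of Cherednik \cite{Che} and Suzuki--Vazirani \cite{SuVa}. Webster \cite{Web} labelled all irreducible weight modules for $H_c$, and our words of boxes and walls are close to his diagrams on a cylinder. The presentation of $\HH$ and the notion of a fold are adapted from \cite{Gri2}. The separation of contents in Theorem \ref{unitary thm} has a forerunner in the work of Barbasch and Ciubotaru on graded Hecke algebras \cite{BaCi}. The case $n=1$ is elementary and belongs to the theory of generalized Weyl algebras \cite{Har}. The later studies of unitarity in \cite{BNS}, \cite{FGM} and \cite{Nor} concern category $\OO_c$ with its usual form, or finite Hecke algebras.

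On the spherical side, the generators and relations of Lemma \ref{generators} are due to Kodera and Nakajima \cite{KoNa}. Adding boxes at the poles of a rational function is the standard device for quantum toroidal $\mathfrak{gl}_1$ \cite{FJMM}, and the operators $E_w,F_w$ below are analogues of those of \cite{You}. See \cite{FrMu} for recent work on thin modules for quantum toroidal algebras.

\section{Definitions and the trigonometric presentation} \label{background}

\subsection{}
Let $G$ be the quotient of $\CC \times \ZZ$ by the subgroup generated by $(\kappa,m)$. Write points of $G^n$ as $g=(g_1,\dots,g_n)$ with $g_i=(a_i,q_i)$. Let $\ttt$ be the algebra of functions on $G^n$ that are polynomial in the $a_i$. It is generated by $u_i=a_i-\kappa q_i/m$ and the functions of the $q_i$ modulo $m$. Let $\bar s_i$ exchange $g_i$ and $g_{i+1}$, let $\pi_i$ be the indicator function of $q_i \equiv q_{i+1}$, and put
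\begin{gather*}
\phi(g)=(g_n+(0,1),g_1,\dots,g_{n-1}), \qquad \pp(g)=p_{q_1}(a_1), \\
\partial_i f=\pi_i \frac{f-f \circ \bar s_i}{u_{i+1}-u_i}.
\end{gather*}
The algebra $\HH$ is generated by $\ttt$, by $\CC S_n$ with its simple reflections $s_i$, and by $\Phi$ and $\Psi$. The relations, for $f \in \ttt$ and all meaningful indices, are
\begin{gather}
f s_i=s_i (f \circ \bar s_i)+\partial_i f, \quad f \Phi=\Phi (f \circ \phi), \quad \Psi f=(f \circ \phi) \Psi, \label{rel1} \\
\Phi s_i=s_{i+1} \Phi, \quad s_i \Psi=\Psi s_{i+1}, \quad \Phi^2 s_{n-1}=s_1 \Phi^2, \quad s_{n-1} \Psi^2=\Psi^2 s_1, \label{rel2} \\
\Phi \Psi=\pp, \quad \Psi \Phi=\pp \circ \phi, \quad \Psi s_1 \Phi=\Phi s_{n-1} \Psi+(\partial_1 \pp) \circ \phi. \label{rel3}
\end{gather}
For $n=0$ we put $\HH=\CC$. For real data, $*$ fixes the $s_i$, the $u_i$ and the idempotents of $\ttt$, and exchanges $\Phi$ and $\Psi$.

\subsection{} \label{alcoves}
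The hyperplanes $t_i \in \ZZ$ and $t_i-t_k \in \ZZ$ in $\RR^n$ form the Coxeter arrangement of type $\widetilde{A}_n$. An alcove $C$ is specified by the integer parts of the coordinates and the order of their fractional parts. It has $n+1$ neighbors. In $s_iC$ the $i$th and $(i+1)$st smallest fractional parts have changed places. In $\phi C$ the coordinate with the largest fractional part has increased past an integer, and $\phi^{-1}C$ is given by the inverse operation. This defines a simply transitive action of $\widehat{S}_n=\la \bar s_i,\phi \ra=\ZZ^n \rtimes S_n$.

We will use Tits' solution of the word problem: every gallery can be made minimal by braid moves and deletion of backtracks, and minimal galleries with the same ends differ by braid moves.

Let $\mathcal{K}$ be the total ring of fractions of $\ttt$, and form $\mathcal{K} \rtimes \widehat{S}_n$ with $fw=w(f \circ w)$.

\begin{lemma} \label{embedding}
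There is an embedding $\HH \to \mathcal{K} \rtimes \widehat{S}_n$ which is the identity on $\ttt$ and sends
\[
s_i \mapsto \bar s_i+\frac{\pi_i}{u_{i+1}-u_i}(1-\bar s_i), \qquad \Phi \mapsto \phi, \qquad \Psi \mapsto \phi^{-1} \pp.
\]
\end{lemma}
\begin{proof}
The first formula is the usual polynomial representation of a graded affine Hecke algebra (compare \cite[Section 2]{Web}), and \eqref{rel1} holds. In the target we have $\phi s_i \phi^{-1}=s_{i+1}$, $\phi^2 s_{n-1} \phi^{-2}=s_1$ and $\Psi^2=\phi^{-2} \pp \cdot (\pp \circ \bar s_1)$, which gives \eqref{rel2}. The first two relations of \eqref{rel3} are clear. The third is the conjugate by $\phi$ of $\pp s_1=s_1 (\pp \circ \bar s_1)+\partial_1 \pp$.

Words in $s_i,\Phi,\Psi$ are galleries starting at a fixed alcove. Modulo $\ttt$-multiples of shorter words, the relations allow all braid moves and kill backtracks. So $\HH$ is spanned over $\ttt$ by one minimal gallery for each $w \in \widehat{S}_n$. The image of this gallery is a unit of $\mathcal{K}$ times $w$, plus terms belonging to shorter galleries. These images are independent over $\mathcal{K}$.
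\end{proof}

\subsection{} \label{comparison}
Take the data \eqref{cherednik data} with all $\epsilon_j=1$. Let $z_i$ and $\zeta_i$ be the generators of the Dunkl--Opdam subalgebra in \cite{Gri2}, and let $\zeta=e^{2\pi\sqrt{-1}/r}$. Reverse the numbering of the coordinates used there, and substitute
\[
z_i=q_i+1+d_{-q_i-1}-rc_0a_i, \qquad \zeta_i=\zeta^{-q_i}.
\]
The presentation of $H_c$ in \cite[Theorem 3.1]{Gri2} becomes \eqref{rel1}--\eqref{rel3}, with $\Phi=x_1s_1 \cdots s_{n-1}$ and $\Psi=s_{n-1} \cdots s_1 y_1$. Thus $\HH=H_c$, with $x_i^*=y_i$ and $w^*=w^{-1}$ for $w \in W$. Replacing $\Psi$ by $\Psi \epsilon_{q_1}$ multiplies $p_j$ by $\epsilon_j$. So general signs give the real form $x_i^*=y_i \epsilon_{q_i}$ of the same algebra.

Let $e_0$ be the symmetrizer of the diagonal subgroup of $W$. By the PBW theorem, $e_0H_ce_0$ is generated by $S_n$, $\ttt e_0$, and the adjoint elements $x_1^{r-1} \Phi e_0$ and $\Psi y_1^{r-1}e_0$. Since $s_i$ acts as $\bar s_i$ where $\pi_i=0$, Lemma \ref{embedding} identifies these with the generators of $\HH$ for $m=1$ and
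\[
p=p_0p_{-1} \cdots p_{1-r}.
\]
This is the isomorphism of \cite{BEF} and \cite{Web}. Up to a scalar and a translation of the variable, every polynomial of degree $r$ arises in this way from some complex $d_j$.

\section{Diagonalizability} \label{diag section}

\subsection{Regions}
Let $X$ be a periodic set of rank $n$, and consider the functions $t:X \to \RR$ with $t(\tau x)=t(x)+m$. They form an affine space of dimension $n$, which we divide into alcoves as in \ref{alcoves}. An alcove $C$ is a pair $(P,Q)$, where $Q=\lfloor t \rfloor$ and $P$ numbers the orbits by increasing fractional part. Define $\wt C \in G^n$ by $(\wt C)_{P(x)}=(a(x),Q(x))$. This map is $\widehat{S}_n$-equivariant. Each point of $G^n$ is the weight of a pair $(X,C)$, which is unique up to isomorphism.

Write $H_{xy}$ for the hyperplane $t(x)=t(y)$, where $x$ and $y$ are in different orbits, and $H_{xj}$ for $t(x)=j$. Call $H_{xy}$ \emph{singular} if $a(x)=a(y)$. For non-singular hyperplanes put
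\[
\rho(H_{xy})=1-(a(x)-a(y))^{-2}, \qquad \rho(H_{xj})=p_j(a(x)),
\]
and put $\rho=1$ on the remaining hyperplanes of the arrangement. A \emph{barrier} is a hyperplane with $\rho=0$, and a \emph{region} is a component of the complement of the barriers. There are finitely many barriers.

Two alcoves not separated by a singular hyperplane have different weights. Indeed, alcoves of equal weight differ by a permutation of $X$ preserving contents, and it is the identity if it preserves the order of the finitely many boxes of each content.

We call the integers \emph{walls}. A point $t$ of an alcove arranges the boxes and walls along the real line in an infinite \emph{word}. A \emph{fold} is one of the following patterns of consecutive letters:
\begin{enumerate}
\item[(F1)] two boxes of equal content;
\item[(F2)] three boxes of contents $\alpha,\alpha \pm 1,\alpha$;
\item[(F3)] a box of content $\alpha$, a wall $j$, and a box of content $\alpha$, where $\alpha$ is a simple root of $p_j$.
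\end{enumerate}
A region is \emph{unfolded} if none of its words contains a fold. It then meets no singular hyperplane.

\subsection{Intertwiners}
Put $\sigma_i=s_i-\pi_i/(u_{i+1}-u_i)$. Under Lemma \ref{embedding} it becomes $(1-\pi_i/(u_{i+1}-u_i)) \bar s_i$. The \emph{crossing operators} $\sigma_i$, $\Phi$ and $\Psi$ take vectors of weight $\wt C$ to vectors whose weight is that of the corresponding neighbor, provided the hyperplane $H$ crossed is not singular. Crossing $H$ and returning multiplies by $\rho(H)$. Fix square roots $\gamma(H)$ of the numbers $\rho(H)$.

\begin{theorem} \label{region thm}
Let $R$ be an unfolded region. There is an irreducible $\HH$-module $M_R$ with basis $v_C$ indexed by the alcoves $C \subseteq R$, such that $v_C$ has weight $\wt C$ and the operator crossing $H$ from $C$ to $C'$ sends $v_C$ to $\gamma(H)v_{C'}$. Every irreducible diagonalizable module arises from a pair $(X,R)$, which is unique up to isomorphism.
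\end{theorem}
\begin{proof}
For generic contents, Lemma \ref{embedding} gives an action on the span of all alcoves. Each crossing coefficient depends only on the hyperplane and the direction, so rescaling the basis gives the stated formulas.

Return to the given contents. A defining relation applied to $v_C$ involves only the alcoves around one face of $C$ of codimension at most two. If no singular hyperplane contains that face, the relation holds by continuity. Otherwise the face lies on three hyperplanes: two that bound $C$, and a singular one. The first two are barriers, as otherwise a neighbor of $C$ in $R$ would have a singular facet. Since there is no fold, the word of $C$ contains $\alpha,j,\alpha$ with $\alpha$ a multiple root of $p_j$, and the relation is the last one of \eqref{rel3}. It holds because $\Phi v_C=\Psi v_C=0$ and $(\partial_1 \pp) \circ \phi$ takes the value $-\frac{dp_j}{d\xi}(\alpha)=0$. The module is irreducible because its weights are distinct and $R$ is connected.

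Now let $M$ be irreducible and diagonalizable. No weight has $g_i=g_{i+1}$, for a vector $v$ of such a weight and $s_iv$ would span a Jordan block of $u_{i+1}$. Choose $(X,C_0)$ so that $\wt C_0$ is a weight of $M$. Let $K$ be the component of the complement of the singular hyperplanes containing $C_0$, and for $C \subseteq K$ let $M_C$ be the corresponding weight space. The sum of the $M_C$ is stable under the crossing operators, so it is $M$.

A braid move takes a gallery in $K$ to another gallery in $K$. The two give the same operator, as one sees by clearing denominators and applying Lemma \ref{embedding}. By \ref{alcoves}, a closed gallery in $K$ crossing each $H$ exactly $2k_H$ times acts by the scalar $\prod \rho(H)^{k_H}$. Irreducibility now gives $\dim M_C \leq 1$. It also shows that crossing a barrier gives zero, since a non-zero image could be carried back along some gallery. Hence the alcoves with $M_C \neq 0$ fill a region $R$ with no fold (F1), and there is a basis in which the formulas are as stated.

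If a word of $R$ had another fold, we could slide its letters together until they were adjacent in the cyclic order of fractional parts. For (F2), $s_i$ and $s_{i+1}$ would act on a weight vector by opposite signs, contradicting the braid relation. For (F3), the last relation of \eqref{rel3} would fail. So $R$ is unfolded. Finally, a single weight determines $(X,R)$.
\end{proof}

\section{Combinatorics of folds, and the proof of Theorem \ref{unitary thm}}

\subsection{}
We need two standard facts. Given a word of boxes, its \emph{heap} is the order generated by putting $x<y$ when $x$ precedes $y$ and $a(x)-a(y) \in \{0,\pm 1\}$. The first fact is that the heap is a skew diagram if both $\alpha+1$ and $\alpha-1$ occur between any two occurrences of a content $\alpha$. For finite words see the proof of \cite[Theorem 4.1]{Ram}. Infinite words follow by taking the union over finite segments, as in \cite{SuVa}.

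The second is the \emph{cycle criterion}: a finite system of inequalities $t_i-t_k<c_{ik}$ is solvable if and only if every simple cycle has positive sum. We apply it with one variable for each orbit and one variable fixed at $0$, the \emph{origin}, which accounts for the walls.

\subsection{Proof of Theorem \ref{diag thm}}
By Theorem \ref{region thm} we must match skew sequences with unfolded regions.

Let $X$ be a skew sequence. Define $j_\pm(x) \in \ZZ \cup \{\pm \infty\}$ so that $x \in D_j$ exactly when $j_-(x) \leq j<j_+(x)$. By (S2) the functions $j_\pm$ are weakly increasing. So a chain with both ends in $D_j$ lies in $D_j$, and the order of $X$ induces that of $D_j$. A relation $\tau^kx \leq x$ with $k>0$ would force $j_\pm(x)=\pm \infty$, and is excluded by (S1). Let $R$ be defined by
\begin{equation} \label{R def}
t(x)<t(y) \ \text{ for } x<y, \qquad j_-(x)<t(x)<j_+(x).
\end{equation}
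Only covering relations are needed, so this is a finite system.

A cycle avoiding the origin is a chain from $x$ to some $\tau^kx$, and it is positive because $k>0$. A cycle through the origin is positive because $j_-(x)<j_+(y)$ for $x \leq y$. Thus $R$ is not empty. The same reasoning applies after adding $j<t(x)<j+1$ for one box $x \in D_j$. Therefore
\begin{equation} \label{D def}
D_j=\{x \mid j<t(x)<j+1 \text{ for some } t \in R\}.
\end{equation}

The set $R$ meets no barrier. For $H_{xj}$ this is (S3), and for $H_{xy}$ it holds because boxes of $D_j$ with adjacent contents are comparable. On the other hand, covering relations between different orbits are barriers, and by (S3) the bounds in \eqref{R def} follow from the order and from bounds that are barriers. So $R$ is a region.

It has no fold (F1) or (F2), since two boxes on one diagonal of $D_j$ have at least two boxes between them. In a fold (F3) the first box is maximal in $D_{j-1} \setminus C_j$, the second is minimal in $D_j \setminus C_j$, and no box is between them. This contradicts (S4). So $R$ is unfolded, and its alcoves are the pairs $(P,Q)$ of the theorem.

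Conversely, let $R$ be an unfolded region. All its words have the same heap. Define $D_j$ by \eqref{D def}, with the order induced from the heap. Then $D_j$ is order-convex, and (S1), (S2) and the first part of (S3) follow from the convexity of $R$.

Fix a word of $R$ and let $x<z$ be boxes of $D_j$ of content $\alpha$. We show by induction on their distance that both $\alpha \pm 1$ occur between them. We may assume that $\alpha$ does not occur between them, and then by induction each of $\alpha \pm 1$ occurs at most once. A wall $i$ between them can be crossed within $R$ by $x$ if $i \leq j$, and by $z$ if $i>j$. So $p_i(\alpha) \neq 0$. If neither of $\alpha \pm 1$ occurs, we can slide $x$, with its orbit, up to $z$ and obtain (F1). Suppose exactly one such box $y$ occurs. It is not of the form $\tau^kx$, since then $\tau^{-k}z$ would be a second one, and likewise it is not a translate of $z$. Sliding $x$ and $z$ to $y$ gives (F2). This proves the claim, so $D_j$ is a skew diagram.

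Let $x$ be maximal in $D_{j-1} \setminus C_j$. The inequality $t(x)>j$ is incompatible with those defining $R$. By the cycle criterion there is a box $y \geq x$ and a barrier $H_{yi}$ with $t(y)<i \leq j$ on $R$. Then $i=j$ and $y \in D_{j-1} \setminus C_j$, so $y=x$ and $p_j(a(x))=0$. Minimal boxes are treated symmetrically, and (S3) follows.

Let $x$ and $z$ be as in (S4), with no box of $C_j$ between them. By maximality and minimality, no box of content $\alpha$ or $\alpha \pm 1$ lies between them. We can then slide both to the wall $j$, so $\alpha$ is a multiple root.

The region \eqref{R def} of this skew sequence contains $R$, hence equals it. Together with \eqref{D def} this shows that the constructions are inverse. \qed

\subsection{Proof of Theorem \ref{unitary thm}} \label{unitary proof}
On a unitary weight module $\ttt$ is diagonalizable and the $u_i$ have real eigenvalues. So we need only consider $M_X=M_R$ with real contents. Give it the Hermitian form for which the $v_C$ are orthogonal and $\la v_C,v_C \ra=\pm 1$, the sign changing exactly across hyperplanes with $\rho<0$. Opposite crossing operators are adjoint, so the form is invariant. Every invariant form is a multiple of it. Hence $M_X$ is unitary if and only if $\rho(H)>0$ for all $H$ meeting $R$.

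The hyperplane $H_{xj}$ meets $R$ exactly when $x \in C_j$, which gives (a). We have $\rho(H_{xy})<0$ exactly when $0<|a(x)-a(y)|<1$. If $H_{xy}$ meets $R$, then $x$ and $y$ lie in a common $D_j$. For such a pair add the inequality $t(y)<t(x)$ to \eqref{R def}. Cycles through the origin remain positive, since $j_-(y)<j_+(x)$. So the new system is unsolvable exactly when $\tau^kx \leq y$ for some $k \geq 0$. The same holds with $x$ and $y$ exchanged, and $k=0$ is impossible when $a(x)-a(y) \notin \ZZ$. This gives (b), which is automatic for two boxes in one orbit. \qed

\section{The spherical subalgebra}

In this section and the next, $m=1$, $\deg p=r \geq 1$ and $\kappa \neq 0,-1$. Put
\[
h_1=-\kappa, \quad h_2=-1, \quad h_3=\kappa+1, \qquad \varphi(\xi)=\prod_{i=1}^3 \frac{\xi+h_i}{\xi-h_i}.
\]
The $h_i$ are non-zero and have sum zero, so $h_i \neq -h_j$ for all $i,j$. Two of them may be equal. We have $\varphi(0)=-1$ and $\varphi(-\xi)=\varphi(\xi)^{-1}$.

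\subsection{Generators}
For a polynomial $f$ put $E[f]=n\,ef(u_1)\Phi e$ and $F[f]=n\,e\Psi f(u_1)e$, so that $E[f]^*=F[\bar f]$ for real data. Put $S[f]=\sum_i f(u_i)e$. By Lemma \ref{embedding}, $A_n(p)$ acts faithfully on $\mathcal{K}^{S_n}$. The element $e$ acts on $\mathcal{K}$ by multiplying by $\prod_{i<j}(1+(u_j-u_i)^{-1})$ and averaging. If $T_i$ denotes the substitution $u_i \mapsto u_i+\kappa$, this gives
\begin{equation} \label{EF}
\begin{split}
E[f]&=\sum_i f(u_i) \prod_{j \neq i} \frac{u_i-u_j+h_2}{u_i-u_j}\,T_i, \\
F[f]&=\sum_i \prod_{j \neq i} \frac{u_i-u_j-h_2}{u_i-u_j}\,T_i^{-1}\,p(u_i)f(u_i).
\end{split}
\end{equation}
We regard characters of $\Gamma$ as multisets $U$ of size $n$, and write $\nabla g(\xi)=g(\xi)-g(\xi+\kappa)$.

\begin{lemma}[\cite{KoNa}] \label{generators}
The algebra $A_n(p)$ is generated by $\Gamma$ and the $E[f]$ and $F[f]$. We have
\begin{gather*}
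[S[g],E[f]]=E[f \nabla g], \qquad [S[g],F[f]]=-F[f \nabla g], \\
[F[g],E[f]]=\frac{\kappa}{\kappa+1} \sum_{w \in \CC} \Res_{w} \big(fg\,\psi_{\{u_1,\dots,u_n\}}\big) \in \Gamma.
\end{gather*}
\end{lemma}
\begin{proof}
The relations follow from \eqref{EF}. In the last one the coefficients of $T_i^{-1}T_j$ cancel for $i \neq j$, and the other terms are the residues at $u_i-\kappa$ and $u_i$.

By \ref{comparison} and \cite{EtGi}, the associated graded algebra of $A_n(p)$ is $\CC[x,y]^W$ with its usual Poisson bracket. By Weyl's theorem it is generated by the sums $\sum_i (x_iy_i)^k x_i^{rl}$ and $\sum_i (x_iy_i)^k y_i^{rl}$. Those with $l \leq 1$ are, up to scalars, symbols of the given elements. The others are obtained inductively, since $\{(xy)^{k+1}x^r,x^{rl}\}$ is a non-zero multiple of $(xy)^kx^{r(l+1)}$ for $l \geq 1$.
\end{proof}

\subsection{Sites}
Let $V$ be a $\Gamma$-diagonalizable module, and consider the components of the $E[f]$ from $V_U$ to $V_{U'}$. Taking $\nabla g=\xi$ in Lemma \ref{generators} shows that they are $f(w)$ times the component of $E[1]$, for a constant $w$. If they are non-zero, then taking all $g$ shows that $U'$ is the multiset $U^w$ obtained from $U$ by replacing one copy of $w-h_1$ by $w$. We call $w$ the \emph{site} of this move. Thus
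\[
E[f]=\sum_w f(w)E_w, \qquad F[f]=\sum_w f(w)F_w,
\]
where $E_w$ takes $V_U$ to $V_{U^w}$ and $F_w$ goes in the other direction.

The last relation of Lemma \ref{generators} now shows that $\psi_U$ has only simple poles if $V_U \neq 0$, and that on $V_U$
\begin{equation} \label{site rel}
[F_{w'},E_w]=\delta_{w,w'} \res_w(U), \qquad \text{where } \res_w(U)=\frac{\kappa}{\kappa+1} \Res_w \psi_U.
\end{equation}
Write $[v]_U$ for the multiplicity of $v$ in $U$. From \eqref{psi def} we have
\begin{gather}
\psi_{U^w}(\xi)=\varphi(\xi-w) \psi_U(\xi), \label{psi change} \\
\ord_w \psi_U=\ord_w p+[w+h_2]_U+[w+h_3]_U-[w]_U-[w-h_1]_U. \label{order}
\end{gather}

\begin{lemma} \label{eM}
Let $X$ be a skew sequence for $p$. Then $eM_X$ has a basis $v_Q$ indexed by the semistandard tableaux, with distinct weights $U_Q=\{a(y) \mid Q(y)=0\}$. Any two semistandard tableaux are connected by moves adding $\pm 1$ on one orbit. If such a move raises $Q(x)$ from $j-1$ to $j$, then its site is $w=a(x)-j\kappa$, and
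\begin{equation} \label{res formula}
\res_w(U_Q)=p(w) \prod_{Q(y)=j-1} \frac{a(x)-a(y)+1}{a(x)-a(y)} \prod_{Q(y)=j} \frac{a(x)-a(y)-1}{a(x)-a(y)} \neq 0,
\end{equation}
where $y$ runs over boxes outside the orbit of $x$. For real data and contents, $eM_X$ is unitary if and only if all these numbers are positive.
\end{lemma}
\begin{proof}
For a fixed tableau $Q$, the vectors indexed by $(P,Q)$ span the skew Specht module of the diagram $Q^{-1}(0)$. By Pieri's rule it has one invariant line if no two of these boxes share a column, and none otherwise. So the $v_Q$ form a basis, and each $U_Q$ is a set.

The boxes of a given content are totally ordered and have distinct entries. Hence $U_Q$ determines $Q$, and $U_{Q'}=U_Q^w$ only if $Q'$ is obtained from $Q$ by a move. Connectedness follows from Lemma \ref{generators}, since $eM_X$ is irreducible or zero.

Formula \eqref{res formula} comes from \eqref{psi def}. We have $p(w) \neq 0$ by (S3). A box of content $a(x)+1$ and entry $j-1$, or of content $a(x)-1$ and entry $j$, would prevent the move. So no factor vanishes.

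As $w \notin U_Q$, we have $F_wv_Q=0$ and $F_wE_wv_Q=\res_w(U_Q)v_Q$. The form of \ref{unitary proof} is non-degenerate on $eM_X$, and $\la E_wv_Q,E_wv_Q \ra=\res_w(U_Q) \la v_Q,v_Q \ra$. The last assertion follows.
\end{proof}

\subsection{Removing a frozen part}

\begin{lemma} \label{frozen hom}
Suppose $|U_0|=k \leq n$ and $p'=\psi_{U_0}$ is a polynomial. There is a surjection $A_n(p) \to A_{n-k}(p')$ with $E[f] \mapsto E[f]$, $F[f] \mapsto F[f]$ and $S[f] \mapsto S[f]+\sum_{u \in U_0} f(u)$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $\lambda^\bullet$ assign a partition to each root $\theta$ of $p$, counted with multiplicity. Let $U(\lambda^\bullet)$ consist of the numbers $\theta-ih_3-jh_2$, where $(i,j)$ runs over the boxes and rows and columns are numbered from $0$. By \eqref{order}, every zero of $\psi_{U(\lambda^\bullet)}$ is the number attached to an addable box.

We claim that $U_0=U(\lambda^\bullet)$ for some $\lambda^\bullet$. Take $\lambda^\bullet$ maximal with $U(\lambda^\bullet) \subseteq U_0$, and suppose that the complement $Z$ is not empty. The function $\delta(w)=[w]_Z-[w+h_2]_Z$ has finite support and takes a positive value. Choose $w$ with $\delta(w)>0 \geq \delta(w+h_3)$. Then $w \in Z$, and by \eqref{order}
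\[
\ord_w \psi_{U(\lambda^\bullet)}=\ord_w p'+\delta(w)-\delta(w+h_3)>0.
\]
This contradicts maximality.

\emph{Step 2.} Realize $A_k(p)$ inside a Cherednik algebra as in \ref{comparison}, and consider the standard module $\Delta_c(\lambda^\bullet)$. For generic $c$ it is irreducible and diagonalizable, with the weights given by \cite[Theorem 5.1]{Gri1}. These show that $e_0\Delta_c(\lambda^\bullet)=M_X$, where $D_j$ is the disjoint union of the translates $\tau^l\lambda^\bullet$ with $l \leq j$. By Lemma \ref{eM}, the invariants of lowest degree form a line of weight $U(\lambda^\bullet)$. By continuity this holds for all $c$ with $c_0 \neq 0$.

Let $v$ span this line. Then $F[g]v=0$, and $F[g]E[f]v=0$ because $\psi_{U_0}$ has no poles. By Lemma \ref{generators}, the part of $A_k(p)v$ of degree greater than that of $v$ is a submodule. The quotient is a character $\chi$ of $A_k(p)$ with weight $U_0$ that kills all $E[f]$ and $F[f]$.

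\emph{Step 3.} Let $\mathcal{E}$ be the ring of difference operators in $u_{k+1},\dots,u_n$ with rational coefficients, and put $\mathcal{B}=A_k(p) \otimes \mathcal{E}$. Put $\Pi(\xi)=\prod_{i \leq k}(\xi-u_i)$, and let $\Sigma$ be the multiplicative set generated by the $\Pi(u_j+l\kappa)$ with $j>k$ and $l \in \ZZ$. Write $E'[f]$ and $F'[f]$ for the operators \eqref{EF} in the first $k$ variables. We allow $f$ to be a rational function over $\CC(u_{k+1},\dots,u_n)$ with poles among the $u_j+l\kappa$.

The quotient $\Pi(\xi)/(\xi-u_i)$ is a polynomial in $\xi$ and $u_i$ with symmetric coefficients. So for some $\omega \in \Sigma$ the operators $\omega E'[f]$ and $\omega F'[f]$ lie in $\mathcal{B}$ and are killed by $\chi \otimes 1$. For every $\omega \in \Sigma$ we also have $E'[f]\omega^{-1}=\omega^{-1}E'[\tilde f]$ with $\tilde f$ of the same kind, and similarly for $F'$. The $T_j$ with $j>k$ normalize $\Sigma$. Hence $\Sigma$ is a left Ore set, and $\chi \otimes 1$ extends to a homomorphism $\Sigma^{-1}\mathcal{B} \to \mathcal{E}$ killing all these $E'[f]$ and $F'[f]$.

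Splitting the sums \eqref{EF} at $i=k$ shows that $A_n(p) \subseteq \Sigma^{-1}\mathcal{B}$. The images of $E[f]$ and $F[f]$ in $\mathcal{E}$ are the operators $E[f\psi^+]$ and $F[f\psi^-]$ in the last $n-k$ variables, where
\[
\psi^+(\xi)=\prod_{u \in U_0} \frac{\xi-u-1}{\xi-u}, \qquad p\,\psi^+\psi^-=p'.
\]
Compose with the automorphism $T_j \mapsto \psi^+(u_j)^{-1}T_j$ of $\mathcal{E}$. This gives the required map, which is surjective by Lemma \ref{generators}.
\end{proof}

\section{Proof of Theorem \ref{sph thm}}

\subsection{}
Condition (c) says that the numbers \eqref{res formula} for $p'$ are positive. So by Lemmas \ref{eM} and \ref{frozen hom}, each pair $(U_0,X)$ gives an irreducible unitary module, with weights $U_0 \cup U_Q$. By (b), no number belongs to every $U_Q$. Hence the module determines $U_0$. It then determines $eM_X$, and so $M_X$ and $X$.

It remains to show that every irreducible unitary weight module $V$ arises in this way. Such a module is $\Gamma$-diagonalizable, its weights are stable under conjugation, and $F_w=E_w^*$. In particular $E_w=0$ unless $w$ is real.

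\subsection{Paths}
Call $w$ \emph{addable} at a weight $U$ if $\res_w(U)>0$, and \emph{removable} if $\res_w(U)<0$. A \emph{path} is a word of sites that can be added in succession, starting from some weight. No non-empty word can be repeated indefinitely in a path. Indeed it changes the multiset, so it lowers some multiplicity.

\begin{lemma} \label{paths}
\begin{enumerate}
\item[(a)] Each pole of $\psi_U$ is addable or removable. If $w$ is addable, then $E_w$ maps $V_U$ isomorphically onto $V_{U^w}$, and otherwise $E_wV_U=0$. The analogous statement holds for $F_w$ and removable sites.
\item[(b)] If $w \neq w'$ are both addable, they can be added in either order, with proportional results, and $0<\varphi(w-w')<\infty$. The analogous statement holds for removable sites.
\item[(c)] If $ww'$ is a path and $w'-w \notin \{h_1,h_2,h_3\}$, then $w \neq w'$ and $w'w$ is a path.
\item[(d)] Paths with the same ends differ by swaps as in (b). Any finite set of weights has a common upper bound and a common lower bound. The module $V$ is determined by any one of its weights.
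\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $E=E_w$, $F=F_w$ and $K=[F,E]$. Since $\varphi(0)=-1$, we have $KE=-EK$ and hence $[F,E^2]=0$. So $E^2$ is normal. It is nilpotent, as $E^{n+1}=0$, and therefore $E^2=0$. Thus $EFE=EK$, and $\|FEv\|^2=\res_w(U)\|Ev\|^2$ for $v \in V_U$. If $\res_w(U) \leq 0$, then $FEv=0$ and so $Ev=0$. Similarly $Fv=0$ if $\res_w(U) \geq 0$. Now apply \eqref{site rel}.

(b) On $V_U$ we have $F_{w'}E_wE_{w'}=E_wF_{w'}E_{w'}=\res_{w'}(U)E_w \neq 0$. By (a), $E_wE_{w'}$ and $E_{w'}E_w$ are non-zero and proportional. The inequality follows from \eqref{psi change}.

(c) We have $w \neq w'$ as $E_w^2=0$, and $\varphi(w'-w)$ is finite. If it were zero, the initial $\psi_U$ would have a double pole at $w'$. If it were negative, then by \eqref{psi change} $w$ would be addable after $ww'$, then $w'$ again, and so on forever. So it is positive, $w'$ is addable at $U$, and (b) applies.

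(d) Paths with the same ends have the same letters. By (b), the first letter of one path stays addable along the other until it is used, so it can be swapped to the front. The first claim follows by induction.

By (a) and \eqref{site rel}, a product of $E$'s and $F$'s acts on $V_U$ as a multiple of a product $E \cdots EF \cdots F$, and also as a multiple of a product $F \cdots FE \cdots E$. With irreducibility this gives the bounds. With the first claim it shows that a product preserving $V_U$ acts on it by a scalar, which is computed from residues and so depends only on $U$. Hence $U$ determines the function $h \mapsto \la v,hv \ra$ for a unit vector $v \in V_U$, and this function determines $V$.
\end{proof}

By (d), any finite set of moves occurs on one path. We call such a path \emph{long} if it contains all the moves under discussion.

A \emph{chain} in a path is a subsequence whose successive differences, called \emph{steps}, are among the $h_i$. We fix an index $i$ for each step. If no chain joins two letters, then by (c) their order can be reversed by swaps. By (b) and (c), adjacent letters $ww'$ never have $w'-w=0$ or $w'-w=-h_i$.

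\begin{lemma} \label{square}
If a letter $w$ of a path precedes a letter $w+h_i+h_j$ with $i \neq j$, then both $w+h_i$ and $w+h_j$ occur between them. Consequently:
\begin{enumerate}
\item[(a)] every rearrangement of the steps of a chain is realized by a chain with the same ends;
\item[(b)] both $w+h_1$ and $w-h_1$ occur between any two occurrences of $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the third index, so the second letter is $w'=w-h_k$. We use induction on the distance between the letters. They are joined by a chain, since they cannot be adjacent. If some intermediate letter is on no such chain, we can shorten the segment by swaps. So assume that every intermediate letter is on a chain from $w$ to $w'$.

Suppose one of these chains has at least three steps. By induction any two consecutive steps can be exchanged, so all rearrangements occur. The steps have sum $-h_k$, so they do not all have index $k$. Say $h_i$ occurs. Putting it first gives the letter $w+h_i$, and putting it last gives $w'-h_i=w+h_j$.

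Otherwise all the chains have two steps, whose values must be $h_i$ and $h_j$. So every intermediate letter is $w+h_i$ or $w+h_j$. Equal letters are not adjacent, so it remains to exclude a path
\[
w, \quad w+h_i, \quad w+h_i+h_j \qquad \text{with } h_i \neq h_j.
\]
We use \eqref{psi change}. If $h_k=h_i$, the initial $\psi_U$ has a double pole at $w'$. If $h_k=h_j$, the final one has a double pole at $w$. If the three numbers are distinct, the final one has a simple pole at $w$. This pole is not removable, by Lemma \ref{paths}(b), because $w'$ is removable. So it is addable, and $w+h_i,w',w$ is another path of the excluded shape. The three letters then repeat forever, which is impossible.

Part (a) follows at once. For (b), two occurrences of $w$ are joined by a chain. Let $h_i$ be its first step, and apply the lemma to $w+h_i$ and the second $w$. We get a chain with steps $h_i,h_j,h_k$, which we rearrange.
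\end{proof}

\subsection{The frozen part}
The multiplicity of $v$ in a weight is raised by the letter $v$ and lowered by the letter $v+h_1$. By Lemma \ref{square}(b) these letters alternate, and they are never swapped. By Lemma \ref{paths}(d) the multiplicity therefore takes at most two values, which are consecutive.

Let $U_0$ be the largest multiset contained in all weights of $V$. It is stable under conjugation. Each weight is $U=U_0 \cup U'$ for a set $U'$ of real numbers, and no number belongs to every $U'$. Put $p'=\psi_{U_0}$ and $[v]=[v]_{U'}$, so that
\begin{equation} \label{order2}
\ord_w \psi_U=\ord_w p'+[w+h_2]+[w+h_3]-[w]-[w-h_1].
\end{equation}

\begin{lemma} \label{polynomial}
If $w$ is addable at $U$, then $[w+h_2]=[w+h_3]=0$ and $\ord_w p'=0$. The function $p'$ is a polynomial.
\end{lemma}
\begin{proof}
Put $v_i=w+h_i$ for $i=2,3$. Suppose $w$ is addable and $v_i \in U'$. Extend this move to a path containing a letter $v_i$ or $v_i+h_1$. Either the last such letter before $w$ is $v_i$, or the first one after $w$ is $v_i+h_1$. In each case Lemma \ref{square} puts the other letter in between, a contradiction. Since $[w]=0$ and $[w-h_1]=1$, equation \eqref{order2} gives $\ord_w p'=0$.

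Now let $w$ be a site that is never addable, so that it is never a pole. By \eqref{order2} it suffices to find a weight with
\begin{equation} \label{wanted}
[v_2]+[v_3] \leq [w]+[w-h_1].
\end{equation}
Take a path that changes $[v_i]$ for each $i$ such that $[v_i]$ is not identically zero. Since $w$ does not occur, Lemma \ref{square} shows that $v_i+h_1$ never precedes $v_i$. So $v_i$ does not belong to both the initial and the final $U'$.

If neither $v_2$ nor $v_3$ is present initially, or neither is present finally, we are done. Otherwise we may assume, by the symmetry between the indices $2$ and $3$, that only $v_2$ is present initially and only $v_3$ finally. Then the letters $v_2+h_1$ and $v_3$ occur once each, while $v_2$ and $v_3+h_1$ do not occur. If swaps can put $v_2+h_1$ before $v_3$, then \eqref{wanted} holds between them.

If not, there is a chain from $v_3$ to $v_2+h_1$, with sum $-2h_3$. It has no step $h_1$, since rearranging would produce the letter $v_3+h_1$. Its steps are not all $h_3$, so it has a step $h_2$. Putting this step last shows that $w+h_1$ occurs. This letter removes $w$ from $U'$, and nothing inserts it. So $[w]=1$ initially, and \eqref{wanted} holds at the initial weight.
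\end{proof}

\subsection{The moving part}
Fix a weight. Let $X$ be the periodic set generated by one box of each content in $U'$, and put $Q(\tau^jx)=j$ for these boxes $x$. A move at $w$ adds $1$ to $Q$ on one orbit: for every $j$, a box of content $w+j\kappa$ passes from entry $j-1$ to entry $j$. Boxes of equal content always have distinct entries, so they keep their order. Thus each weight of $V$ corresponds to a unique function $Q$. Let $\QQ$ be the set of these functions. No box has constant entry on $\QQ$.

For $Q \in \QQ$, form the word in which the boxes with entry $j$ lie between the walls $j$ and $j+1$, in order of increasing content. We take barriers with respect to $p'$. By Lemma \ref{polynomial}, a move neither crosses a barrier $H_{xj}$ nor changes the order of two boxes with adjacent contents. So all these words lie in one region $R$.

\begin{lemma} \label{unfolded}
The region $R$ is unfolded.
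\end{lemma}
\begin{proof}
Let $x$ and $z$ be consecutive boxes of content $\alpha$, with $Q(x)<Q(z)$ on $\QQ$. A box $y$ of content $\alpha+1$ is between them when $Q(x) \leq Q(y)<Q(z)$, and one of content $\alpha-1$ is between them when $Q(x)<Q(y) \leq Q(z)$. Being between them in this sense is constant on $R$. We prove two statements.
\begin{enumerate}
\item[(A)] Unless both contents $\alpha \pm 1$ occur between $x$ and $z$, some wall separates them throughout $R$.
\item[(B)] If neither content occurs, then they are separated throughout $R$ by two walls, or by a wall $j$ with $\alpha-j\kappa$ a multiple root of $p'$.
\end{enumerate}
These show that boxes of equal content keep their order on $R$, and they exclude all three folds.

We begin with an observation. Let $v=\alpha-q\kappa$, and suppose that a letter occurs while $Q(x)<q<Q(z)$. If it is $v+h_1+h_3$, a box of content $\alpha+1$ arrives at entry $q$. If it is $v+h_1+h_2$, a box of content $\alpha-1$ leaves entry $q$. In either case that box is between $x$ and $z$.

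Suppose $Q(x)$ and $Q(z)$ both take some value $q$. On a long path $z$ leaves $q$, by the letter $v+h_1$, before $x$ arrives there, by the letter $v$. By Lemma \ref{square} and the observation, both contents occur between $x$ and $z$. So we may assume that
\[
\max Q(x)=j-1, \qquad \min Q(z)=i \geq j.
\]

Put $w=\alpha-j\kappa$. When $Q(x)=j-1$, the site $w$ is neither addable nor removable, and \eqref{order2} gives
\begin{equation} \label{blocked}
\ord_w p'+[w+h_3]+[w+h_2] \geq 1+[w].
\end{equation}
The two brackets on the left record a box of content $\alpha+1$ and entry $j-1$, and a box of content $\alpha-1$ and entry $j$. Such boxes are between $x$ and $z$. In the same way, when $Q(z)=i$, either $p'(\alpha-i\kappa)=0$ or there is a box between them with content $\alpha+1$ and entry $i-1$, or with content $\alpha-1$ and entry $i$.

Suppose neither content occurs. Then the walls $j$ and $i$ are barriers for both $x$ and $z$, which proves (A), and proves (B) if $i>j$. If $i=j$, then by \eqref{blocked} it suffices to find $Q$ with $Q(x)=j-1$ and $Q(z)=j$. If there is none, then a long path contains a chain from the letter $w+h_1$, at which $z$ leaves $j$, to the letter $w-h_1$, at which $x$ arrives at $j-1$. Its steps do not all have index $1$. Putting a step $h_2$ or $h_3$ first contradicts the observation.

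Suppose finally that exactly one of the contents occurs. We prove (A) by induction on the distance between $x$ and $z$ in a fixed word. We may assume that $p'$ vanishes at neither $\alpha-j\kappa$ nor $\alpha-i\kappa$. Say the content is $\alpha+1$. Whenever $Q(x)=j-1$, some box $y$ of content $\alpha+1$ has entry $j-1$. This remains true along every path from that weight, so $y$ never moves on, and $\max Q(y)=j-1$ by Lemma \ref{paths}(d). Symmetrically there is a box $y'$ of content $\alpha+1$ with $\min Q(y')=i-1$. No entry is constant, so $y \neq y'$.

Hence two consecutive boxes of content $\alpha+1$ lie between $x$ and $z$, and no box of content $\alpha$ lies between those two. By induction a wall separates them throughout $R$, and it separates $x$ from $z$. For the content $\alpha-1$ the argument is the same, with $\max Q(y)=j$ and $\min Q(y')=i$.
\end{proof}

\subsection{}
By Lemma \ref{unfolded}, $R$ makes $X$ a skew sequence for $p'$, and the elements of $\QQ$ are semistandard tableaux. Let $Q \in \QQ$, and let $Q'$ be a semistandard tableau differing from it by a move at $w$, in either direction. By \eqref{res formula}, $w$ is a pole at $Q$, so it is addable or removable in $V$. Exactly one of $w-h_1$ and $w$ belongs to $U'$, so the resulting move of $V$ leads to $Q'$. Thus $Q' \in \QQ$, and the corresponding number \eqref{res formula} is positive.

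By connectedness $\QQ$ contains all semistandard tableaux, and $(U_0,X)$ satisfies (a), (b) and (c). The module attached to it is unitary and shares a weight with $V$. It is therefore $V$, by Lemma \ref{paths}(d). \qed

\section{Explicit results}

\subsection{The real forms of $H_c$} \label{real forms}
Take real data \eqref{cherednik data}, and let $\theta_j$ be the root of $p_j$. Given an $r$-partition $\lambda^\bullet$, let $\mu^j$ be a copy of $\lambda^{-j}$ whose corner box has content $\theta_j$. Let $X(\lambda^\bullet)$ be the heap of the word obtained by reading $\dots,\mu^0,\mu^1,\dots$ in turn, each along its rows. For $x \in \mu^i$ put $j_-(x)=i$. Let $j_+(x)$ be the least $j$ such that $x \leq y$ for a box $y$ of content $\theta_j$ in some $\mu^l$ with $l<j$, or $\infty$ if there is none. Put $D_j=\{x \mid j_-(x) \leq j<j_+(x)\}$.

\begin{corollary}
If some $\epsilon_j=1$, then every irreducible unitary weight module for $H_c$ lies in $\OO_c$. If both signs occur, it is finite dimensional. The module $L_c(\lambda^\bullet)$ is unitary if and only if $X(\lambda^\bullet)$ is a skew sequence satisfying (a) and (b) of Theorem \ref{unitary thm}.
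\end{corollary}
\begin{proof}
For a fixed box $x$, the sign of $p_j(a(x))$ is $\pm \epsilon_j$ as $j \to \pm \infty$. So by (a), $j_-$ is finite if some $\epsilon_j=1$, and $j_+$ is finite if some $\epsilon_j=-1$. The module $M_X$ is graded by the sum of $Q$ over orbit representatives, and the first two claims follow.

Let $X$ be any skew sequence with $j_-$ finite. By (S3), $D_j \setminus C_j$ is a Young diagram $\lambda^{-j}$ with corner content $\theta_j$. On the lowest degree part, where $Q=j_-$, the formulas of Theorem \ref{region thm} are Young's orthogonal form. So $M_X=L_c(\lambda^\bullet)$. The heap is read from a word with $Q=j_-$, and $j_+$ is determined by (S3). Thus $X=X(\lambda^\bullet)$.
\end{proof}

\subsection{Examples}
(1) Let $r=2$, $\epsilon_0=1$ and $\epsilon_1=-1$. Let $\lambda^0$ be a rectangle with $k$ rows and $l$ columns, and let $\lambda^1=\emptyset$. Suppose $\kappa>k+l-1$ and $\theta_{2N+1}=\theta_0+l-k$ for some $N \geq 0$. Then $\mu^0 \subseteq D_j$ exactly for $0 \leq j \leq 2N$, and $L_c(\lambda^\bullet)$ is unitary and finite dimensional. For $n=1$ its invariants form the representation of $\mathrm{SU}(2)$ of dimension $N+1$.

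(2) Let $m=1$, and let $D$ be a connected skew diagram with $n$ boxes and real contents, occupying fewer than $|\kappa|$ diagonals. Suppose $p>0$ on $a(D)+\ZZ\kappa$. Taking every $D_j$ to be the disjoint union of all translates of $D$ gives a unitary module with neither a lowest nor a highest weight. For $n=1$ and $\deg p=2$ these are the principal and complementary series.

(3) Let $m=1$, $\kappa=10$ and $p=(\xi^2-100)((\xi-\frac{19}{2})^2-100)$. Let $X$ be generated by boxes $x$ and $y$ of contents $0$ and $\frac{19}{2}$, each lying in $D_{-1}$ and $D_0$ only. The pair $\tau x,y \in D_0$ violates Theorem \ref{unitary thm}(b), so $M_X$ is not unitary. But $p(0)$ and $p(\frac{19}{2})$ are positive, and $\nu=0$ for every move. So the four-dimensional module $eM_X$ is unitary.

\subsection{The parameters $c_0=0$ and $c_0=-1$} \label{degenerate}
The substitution
\[
T_i \mapsto \prod_{j \neq i} \frac{u_i-u_j+h_3}{u_i-u_j+h_2}\,T_i
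\]
is an automorphism of the ring of difference operators, and it replaces $h_2$ by $h_3$ in \eqref{EF}. Since $c_0=h_2/h_1$, it identifies the spherical subalgebras at $c_0$ and $-1-c_0$, compatibly with $*$ and the grading. This is a form of the shift isomorphism of \cite{BEG}. It reduces the case $c_0=-1$ to the case $c_0=0$.

For $c_0=0$ the full and partially spherical algebras have the form $B^{\otimes n} \rtimes S_n$, where $B$ is the algebra of rank one. The irreducible weight modules for $B$ are diagonalizable, so they are covered by Theorems \ref{diag thm} and \ref{unitary thm} with $n=1$. By Clifford theory, the irreducible weight modules in rank $n$ are induced from the modules $\bigotimes_i N_i^{\otimes |\mu_i|} \otimes S^{\mu_i}$. Here the $N_i$ are distinct irreducible weight modules for $B$ and the $\mu_i$ are non-empty partitions. Such a module is unitary exactly when all the $N_i$ are.

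Only the walls that can be crossed in $N_i$ impose inequalities. The clause for $c_0=0$ in \cite[Theorem 1.2]{Gri2} needs this restriction: for $r=3$, $n=1$ and $d_0-d_2=1$, the module with trivial lowest weight has dimension one and is unitary for every $d_1$.

The irreducible weight modules for the spherical subalgebra are the non-zero products of Schur functors $\bigotimes_i \mathbb{S}_{\mu_i}(N_i)$. Such a product is unitary exactly when its weights are stable under conjugation and each $N_i$ with $\dim \mathbb{S}_{\mu_i}(N_i)>1$ is unitary. Sufficiency is clear. For necessity, let $w$ be the site of a move in such an $N_i$. The operators $E_w$ and $F_w$ generate a copy of $\mathfrak{sl}_2$ acting non-trivially, and on a lowest weight vector of a non-trivial summand $F_wE_w$ is a positive multiple of $p(w)$. Hence $w$ is real and $p(w)>0$.

\subsection{The symmetric group}
We prove Corollary \ref{type a}. The modules listed there are unitary. For the converse we may assume $c \geq -1/2$ by \ref{degenerate}. All $L_0(\lambda)$ are unitary, so let $c \neq 0$. Suppose that $V=eL_c(\lambda)$ is non-zero and unitary while $L_c(\lambda)$ is not unitary.

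Here $p=-c\xi$, and the expansion of $\psi_{U_0}$ at infinity is $p(\xi)(1-|U_0|(\kappa+1)\xi^{-2}+\cdots)$. This is a polynomial only if $U_0$ is empty. By Theorem \ref{sph thm}, $L_c(\lambda)$ is therefore diagonalizable.

Let $\lambda$ have $\ell$ rows and a last column of length $\ell'$, and put $\eta=\lambda_1+\ell-1$. If $\kappa$ is rational, write $|\kappa|=N/q$ in lowest terms. We use \cite[Corollary 8.1]{Gri2}, which gives the following for $\kappa>0$, and the transposed statement for $\kappa<0$. A diagonalizable $L_c(\lambda)$ has $N \geq \lambda_1+\ell-\ell'$, and it is unitary if $\lambda$ is a column, if $\kappa \geq \eta$, or if $\kappa \in \ZZ$. So we have $|\kappa|<\eta$ and $\kappa \notin \ZZ$.

Number rows and columns from $0$. In $X(\lambda)$, the translate $\tau^q\lambda$ lies to the right of $\lambda$ if $\kappa>0$ and below it if $\kappa<0$. So the semistandard tableaux are the semistandard fillings of $\lambda$ by non-negative integers which, for rational $\kappa$, also satisfy
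\begin{align*}
Q(i,\lambda_1-1) &\leq Q(i+N-\lambda_1,0)+q &&\text{if } \kappa>0, \\
Q(\ell-1,j) &< Q(0,j+N-\ell)+q &&\text{if } \kappa<0,
\end{align*}
whenever the boxes exist.

If $Q(y)-Q(x)$ takes values on both sides of an integer $\delta$, then
\begin{equation} \label{test}
|a(y)-a(x)-\delta\kappa| \geq \min_i |h_i|.
\end{equation}
Indeed, adding constants to tableaux shows that for large $j$ the arrival of $x$ at entry $j$ and the arrival of $y$ at entry $j+\delta$ occur in either order. By Lemma \ref{paths}, $\varphi$ is positive at the difference of their sites. But $\varphi(\xi)<0$ for $|\xi|<\min |h_i|$.

\emph{Case 1: $\kappa>0$.} Then $\lambda_1 \geq 2$. Start from the tableau $Q(i,j)=i$, and let $y$ be the last box of the first row. If $\kappa>1$, let $x$ be the box of the first row or column with $a(y)-a(x)=\lfloor \kappa \rfloor$, and let $i$ be its row. In the rational case $i \leq N-\lambda_1$ and $q \geq 2$, so we may add $i+2$ to the last column. This contradicts \eqref{test} with $\delta=1$. If $\kappa<1$, let $x$ be the left neighbor of $y$, and let $\delta=\lfloor 1/\kappa \rfloor$. In the rational case $\delta+1 \leq q$, since $N \geq 2$. So we may add $\delta+1$ to the last column, again contradicting \eqref{test}.

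\emph{Case 2: $\kappa<-2$.} Then $\ell \geq 2$, and in the rational case $N \geq \ell+\lambda_1-\lambda_\ell$. We cannot have $N=\ell$, for the first column would give $\ell \leq q<N$.

If $\lambda$ is a column, take $Q(i,0)=i$. If $N=\ell+1$, take $Q(i,j)=i+j(\ell-q)$. In both cases $Q$ is semistandard, with weight $\{0,-h_3,\dots,-(n-1)h_3\}$. By \ref{degenerate} this is the lowest weight of $eL_{-1-c}((n))$. The module $L_{-1-c}((n))$ is unitary because $-1-c<0$. So $V=eL_{-1-c}((n))$ by Lemma \ref{paths}(d).

In the remaining case $\lambda_1 \geq 2$, and $N \geq \ell+2$ if $\kappa$ is rational. Put $k=\lfloor |\kappa| \rfloor$, $j=\max(1,k+1-\ell)$ and $i=k-j \geq 1$. Then $x=(i,0)$ and $y=(0,j)$ are boxes of $\lambda$, and $j<N-\ell$. We may add any positive constant to all columns except the first. We may instead add it to all boxes whose row is at least $i$ or, in the rational case, whose column is at least $N-\ell$. So $Q(y)-Q(x)$ is unbounded in both directions. This contradicts \eqref{test} with $\delta=-1$. \qed

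\end{document}
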